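# The Breakdown Point of Classification in the Anisotropic Gaussian Mixture Model: How Robust Can Interpolation Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classification between $\mathcal N(\theta,\Sigma)$ and $\mathcal N(-\theta,\Sigma)$ in $\mathbb R^p$ when an adversary replaces $m$ of the $n$ training points. We first determine the minimax separation, up to constants, for every covariance matrix. It involves the trace of roughly the top $n^2$ eigenvalues and the Frobenius norm of the others. Next, for $p=o(n^2/\log n)$, we find the exact breakdown point of the problem. It equals $n\|\theta\|^2/(\operatorname{Tr}\Sigma+n\|\theta\|^2)$ whenever this fraction is at most $1-1/\sqrt2$. Below it, a polynomial-time classifier that does not know $\Sigma$ has an error exponent of the same order as on clean data. Above it, an undetectable attack reduces every classifier to random guessing. In particular, when $\|\theta\|^2\ll\operatorname{Tr}\Sigma/n$, a vanishing fraction of outliers defeats all methods, and interpolation after a pruning step is as robust as any of them. Finally, a constant fraction of outliers costs nothing in the rate if the adversary has not seen the clean sample.

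## 1. Introduction

In high dimensions, two Gaussian classes can be told apart long before their centers can be estimated. Much of the theory of benign overfitting in classification concerns this regime. Minsker, Ndaoud and Shen [16] showed that interpolation can be minimax optimal there. They also showed that, for stronger signals, it withstands a low-rank corruption of the noise covariance. This leaves open the basic question of robust statistics: how many arbitrary outliers can be tolerated, by interpolation or by any other method? We answer this question.

### 1.1. Statement of the problem

Let
$$Y_i=\theta\eta_i+W_i,\qquad i=1,\dots,n+1,$$
where the $\eta_i$ are Rademacher labels, $W_i\sim\mathcal N(0,\Sigma)$, and all these variables are independent. The first $n$ pairs form the clean sample. The last one, written $(Y,\eta)$, is the test pair.

An adversary who knows $\theta$ and $\Sigma$ replaces at most $m$ training pairs by arbitrary pairs. An *adaptive* adversary may inspect the clean sample first. An *oblivious* adversary chooses the indices and the new pairs independently of the clean sample, although the new pairs may depend on each other. Neither adversary sees the test pair or the random seed of the classifier.

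The risk of a classifier trained on the corrupted sample is $\mathcal R(\hat\eta)=\mathbb P(\hat\eta(Y)\ne\eta)$. The minimax risk is
$$\mathcal R^*_m(\Delta)=\inf_{\hat\eta}\ \sup_{\|\theta\|\ge\Delta}\ \sup_{\text{adaptive adversaries}}\mathcal R(\hat\eta).$$
The infimum is over all randomized classifiers, which may depend on $\Sigma$, $m$ and $\Delta$.

For $m=0$, the averaging classifier has risk at most $Ce^{-cS}$, where
$$S=\frac{\|\theta\|^4}{\|\Sigma\|\,\|\theta\|^2+\operatorname{Tr}(\Sigma^2)/n},$$
and this exponent is minimax optimal [16]. For $\Sigma=I_p$, classification therefore needs only $\|\theta\|^2\gg1+\sqrt{p/n}$. Estimating $\theta$ with small relative error needs $\|\theta\|^2\gg p/n$.

### 1.2. Notation and definitions

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\mathbf 1$ for the all-ones vector and $\Phi$ for the normal distribution function. The eigenvalues of $\Sigma$ are $\lambda_1\ge\dots\ge\lambda_p>0$, and $\lambda_j=0$ for $j>p$. We set $T=\operatorname{Tr}\Sigma$. For a symmetric matrix $E$, the principal submatrix indexed by $J$ is $E_J$.

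The vectors $X_i=\eta_iY_i$ are i.i.d. $\mathcal N(\theta,\Sigma)$ and independent of the labels. Renaming the noise, we write $X=\theta\mathbf 1^\top+W\in\mathbb R^{p\times n}$. The same matrix formed from the corrupted sample is $Z$. We fix a set $B$ of exactly $m$ indices containing the corrupted ones, and let $G=B^c$. The classifier *with direction* $w$ is $y\mapsto\operatorname{sign}\langle w,y\rangle$. Constants $c,C>0$ may change from line to line.

### 1.3. Related work

Benign overfitting was analyzed for regression in [2] and for mixture classification in [6, 7, 16, 19, 21]. The corruptions treated in these classification papers are label flips or additional Gaussian noise. The sharp isotropic theory without outliers is in [17]. Attacks on particular high-dimensional procedures are studied in [11, 12, 22]. They do not give limits valid for all classifiers.

Robust mean estimators [10] give a consistent classifier once $\|\theta\|^2\gg\lambda_1+T/n$. The stability argument behind them [10, 18] also shows that $T/n$ can be replaced by $\|\Sigma\|_F/\sqrt n+mT/n^2$, as recalled in Section B.1. To our knowledge, no matching lower bound was known.

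The closest work is that of Canonne, Hopkins, Li, Liu and Narayanan [5]. They separate adaptive from oblivious contamination for *testing* whether an isotropic Gaussian has mean zero. With $\varepsilon=m/n$ and $\Delta=O(1)$, their adaptive sample complexity is $\sqrt p/\Delta^2+p\varepsilon^2/\Delta^4$, up to logarithms. Their separation requires $\varepsilon\to0$, and they give evidence that it disappears for efficient tests. For classification we find a different rate, and a separation that holds at constant $\varepsilon$ with an efficient procedure. See [9] for a separation specific to the Lasso, and [3] for a general equivalence of the two adversaries up to polynomial factors.

The table gives the critical order of $\Delta^2$ when $\Sigma=I_p$ and $\varepsilon\le1/40$.

| Training sample | Critical $\Delta^2$ | Reference |
|---|---|---|
| Clean | $1+\sqrt{p/n}$ | [16, 17] |
| Oblivious outliers | $1+\sqrt{p/n}$ | Theorem 4.1 |
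| Adaptive outliers | $1+\sqrt{p/n}+\varepsilon\min\{p/n,\ \sqrt{p/\log(e+n\varepsilon^2)}\}$ | Theorem 2.1 |

Several of our tools are borrowed. The pruning step is a spectral filter [10] applied to a Gram matrix, as in [5]. Deleting indices according to a leading eigenvector of a matrix with corrupted rows and columns appears in [1, 15]. Our scalar Fourier arguments adapt those of Cai and Jin [4] and of Kotekal and Gao [14] for mean-shift contamination, and the factor $\log(e+m^2/n)$ appears in [14]. Gaussian priors were used for the clean lower bounds in [16, 17]. The main new ingredient is the coupling in Lemma A.1.

### 1.4. Contribution

- We determine the minimax separation under adaptive corruption for every $\Sigma$, with no logarithmic gap (Theorem 2.1).
- We find the breakdown point with its exact constant, and attain it in polynomial time without knowing $\Sigma$ (Theorems 3.1 and 3.2).
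- We show that pruned interpolation has the optimal breakdown point when $n\|\theta\|^2\ll T$. It also tolerates a constant fraction of oblivious outliers (Theorem 4.1).
- In the isotropic model, we compute the limit of the minimax risk as a function of the number of outliers (Theorem 5.1).

## 2. Minimax classification: the corrupted case

Let $L=\log(e+m^2/n)$ and $d=\lceil n^2/L\rceil$, and define
$$K_d(\Sigma)=\sum_{j\le d}\lambda_j+\Big(d\sum_{j>d}\lambda_j^2\Big)^{1/2},\qquad \Psi=\lambda_1+\frac{\|\Sigma\|_F}{\sqrt n}+\frac m{n^2}K_d(\Sigma).$$

**Theorem 2.1.** *Let $\alpha\in(0,1/2)$. There are $c,C>0$, depending only on $\alpha$, such that the following holds for all $n\ge C$, $m\le n/8$, $p$ and $\Sigma$.*

*(i) If $\Delta^2\le c\Psi$, then $\mathcal R_m^*(\Delta)\ge1/2-\alpha$.*

*(ii) If $\Delta^2\ge C\Psi$, then $\mathcal R_m^*(\Delta)\le\alpha$.*

The first two terms of $\Psi$ form the clean rate. The third is the cost of the outliers. By Holmstedt's formula [13], $K_d$ is equivalent to the $K$-functional that interpolates between the trace and Frobenius norms. When $p\le d$, the cost is $mT/n^2$. Thus clean classification is governed by $\operatorname{Tr}(\Sigma^2)$, while its robustness is governed by $\operatorname{Tr}\Sigma$.

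The idea of the attack is as follows. When $n\|\theta\|^2\ll T$, most of $\theta$ is orthogonal to the span of the training data. The adversary hides a large negative multiple of this orthogonal part in the noise of each outlier. The other training points do not reveal it, but a test point does correlate with it. Under the prior used in the proof, the corrupted sample has *exactly* the law of a clean sample. No diagnostic computed from the training set, including cross-validation, can detect the attack. The adversary changes no label and selects its indices at random.

Beyond the top $d$ eigenvalues, this attack would make the scores $\langle Z_i,Y\rangle$ of the outliers conspicuous. The classifier in (ii) exploits this by aggregating the scores nonlinearly. It uses $\Sigma$ and an exhaustive search. The classifiers in the next sections need neither.

## 3. The exact breakdown point

We begin with the lower bound.

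**Theorem 3.1.** *Let $\delta\in(0,1/2)$. There are $c,C>0$, depending only on $\delta$, such that if $C\le m\le n/2$, $k\le cn^2/\log n$ and*
$$\Delta^2\le(1-\delta)\frac{m}{n(n-m)}\sum_{j\le k}\lambda_j,$$
*then $\mathcal R^*_m(\Delta)\ge1/2-\delta$.*

The matching classifier uses the fact that a clean Gram matrix is close to $TI+\|\theta\|^2\mathbf 1\mathbf 1^\top$.

**Pruning path.** Let $E$ be a symmetric $n\times n$ matrix. Start from the weights $x=\mathbf 1$. Given $x$ with support $R$, take a unit eigenvector $f$ of $E_R$ whose eigenvalue has the largest modulus. Replace $x_i$ by $x_i-af_i^2$ for $i\in R$, where $a$ is the largest number that keeps all weights nonnegative. Repeat until $R$ is empty or $E_R=0$. The path has at most $n$ steps, and $\|E_R\|$ does not increase along it. The *cost* of $x$ is $\sum_i(1-x_i)$.

**Step 1.** Let $H=Z^\top Z$, let $h$ be a median of its diagonal entries, and put
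$$E(s)=H-hI-s(\mathbf 1\mathbf 1^\top-I).$$
Let $s$ range over the grid consisting of $0$ and the numbers $2h(1-1/n)^j$, $0\le j\le\lceil n\log(4(n+p))\rceil$. Let $R(s)$ be the support of the last point of cost at most $11m/5$ on the path of $E(s)$. Choose $\hat s$ to minimize $\|E(s)_{R(s)}\|$, and set $\hat R=R(\hat s)$.

**Step 2.** Given $\zeta>0$, let $x$ be the first point on the path of $E(\hat s)$ whose support satisfies $\|E(\hat s)_R\|\le\zeta n\hat s$. Let $\hat\eta_\zeta$ be the classifier with direction $Zx$.

The procedure needs $O(n^2\log(n+p))$ eigenvector computations. Its only inputs are the data, $m$ and $\zeta$.

**Theorem 3.2.** *Let $\delta\in(0,1)$ and $\zeta=c_0\delta$, where $c_0$ is a small absolute constant. Suppose that $m\le(1-1/\sqrt2)n$ and*
$$\|\theta\|^2\ge(1+\delta)\frac{m}{n(n-m)}\operatorname{Tr}\Sigma .$$
*Then, against every adaptive adversary,*
$$\mathcal R(\hat\eta_\zeta)\le Ce^{-cS}+Ce^{-cn},\tag{1}$$
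*where $c,C>0$ depend only on $\delta$.*

Together, the two theorems give a sharp transition.

**Corollary 3.1.** *Let $n\to\infty$ with $p=o(n^2/\log n)$, $\Delta^2\gg\lambda_1+\|\Sigma\|_F/\sqrt n$ and $n\Delta^2\le(\sqrt2-1)\operatorname{Tr}\Sigma$. Define*
$$\varepsilon^*=\frac{n\Delta^2}{\operatorname{Tr}\Sigma+n\Delta^2}.$$
*For every fixed $\delta\in(0,1/2)$,*
$$\mathcal R_m^*(\Delta)\to\begin{cases}0&\text{if }m\le(1-\delta)\varepsilon^*n,\\ 1/2&\text{if }m\ge(1+\delta)\varepsilon^*n.\end{cases}$$

The lower bound on $\Delta$ is the condition for consistency on clean data. The upper bound says that $\varepsilon^*\le1-1/\sqrt2\approx0.29$. We do not determine the exact constant for larger fractions.

For example, take $\Sigma=I_p$, $p=n^{3/2}$ and $\Delta^2=n^{1/3}$. The clean risk is at most $C\exp(-cn^{1/6})$, and yet $(1+\delta)n^{5/6}$ outliers defeat every classifier.

## 4. Interpolation under adaptive and oblivious corruption

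Let $\hat\eta_{\rm ave}$ be the classifier with direction $\sum_{i\in\hat R}Z_i$. Let $\hat\eta_{\rm int}$ be the classifier whose direction is the minimum-norm interpolator of the retained pairs,
$$\hat\theta_{\rm int}=\arg\min\{\|v\|:\ \langle v,Z_i\rangle=1\ \text{for all } i\in\hat R\}.$$
If no interpolator exists, its value is arbitrary. Both classifiers use Step 1 only.

**Theorem 4.1.** *Let $m\le n/40$. Suppose that either*

*(a) the adversary is oblivious, or*

*(b) the adversary is adaptive and $\|\theta\|^2\ge(1+\delta)m\operatorname{Tr}\Sigma/(n-4m)^2$ for some $\delta\in(0,1)$.*

*Then $\hat\eta_{\rm ave}$ satisfies (1). If moreover $n\|\theta\|^2\le\operatorname{Tr}\Sigma$, then so does $\hat\eta_{\rm int}$. The constants are absolute in case (a) and depend only on $\delta$ in case (b).*

When $\varepsilon^*\to0$, condition (b) matches the threshold of Corollary 3.1. In this regime no method has a larger breakdown point, to first order, than pruned interpolation.

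Case (a) shows that the damage comes from the adversary's access to the clean sample. Take $\Sigma=I_p$, a fixed positive fraction $m/n\le1/40$, and $1\ll\Delta^2\ll\sqrt{p/\log p}$. By Theorems 2.1 and 4.1, the sample size needed for a fixed small error has order
$$p/\Delta^4\ \text{ against oblivious outliers},\qquad p/\Delta^2\ \text{ against adaptive outliers}.$$
The first is the clean sample complexity. The second is that of estimating $\theta$. Their ratio can be nearly $\sqrt p$.

## 5. Application to the isotropic model

When $S$ stays bounded, the same methods give the exact risk.

**Theorem 5.1.** *Let $\Sigma=I_p$ and $n\ll p\ll n^2$. Suppose that $n\Delta^4/p\to S_\infty\in(0,\infty)$ and $mp/(n^2\Delta^2)\to a\in[0,\infty)$. Then*
$$\mathcal R_m^*(\Delta)\to\Phi\big(-\sqrt{S_\infty}\,(1-\sqrt a)_+\big).$$
*For $a<1$, the limit is attained by $\hat\eta_{\rm ave}$.*

The loss grows like the square root of the number of outliers. One percent of the breakdown budget already removes ten percent of the normalized margin.

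## Appendix A. Proofs of the lower bounds

### A.1. The attack

We work in an eigenbasis of $\Sigma$. Given $b>0$ and a nonzero $\beta\in[0,b]^p$, let $\theta$ have independent coordinates $\theta_j\sim\mathcal N(0,\beta_j\lambda_j)$. Put
$$\varsigma=\|\beta\|+2b\sqrt n,\qquad \Lambda=\mathbb E\|\theta\|^2=\sum_j\beta_j\lambda_j .$$
Since $\operatorname{Var}\|\theta\|^2\le2b\lambda_1\Lambda$, Chebyshev's inequality gives
$$\mathbb P\big(\|\theta\|^2<(1-u)\Lambda\big)\le\frac{2b\lambda_1}{u^2\Lambda}.\tag{2}$$

Call $\gamma\in\mathbb R^n$ *admissible* if $\gamma=\mathbf 1$, or if $b\|\gamma\|^2\le1$ and at most $m$ coordinates of $\gamma$ differ from $1$.

**Lemma A.1.** *Let $\gamma\in\mathbb R^n$ be a random vector, $\eta$ a Rademacher sign and $\xi\sim\mathcal N(0,I_n)$, all independent. Let $r_\gamma$ be the Bayes error for recovering $\eta$ from $\eta\gamma+\xi/\varsigma$. Then*
$$\mathcal R_m^*(\Delta)\ge r_\gamma-\mathbb P(\gamma\text{ is not admissible})-\mathbb P(\|\theta\|<\Delta)-\|\beta\|-e^{-n/2}.$$

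*Proof.* Replace $\gamma$ by $\mathbf 1$ when it is not admissible. This changes $r_\gamma$ by at most the probability of that event, so we may assume that $\gamma$ is always admissible.

*The coupling.* Let $Z^{(j)}\in\mathbb R^n$ denote the $j$th row of $Z$. Define a law $Q_\gamma$ for $(\theta,Z)$ under which the vectors $(\theta_j,Z^{(j)})$ are independent and centered Gaussian, with covariance
$$\lambda_j\begin{pmatrix}\beta_j&\beta_j\gamma^\top\\ \beta_j\gamma&D_j\end{pmatrix},\qquad D_j=I+\beta_j\mathbf 1\mathbf 1^\top .$$
For $\gamma=\mathbf 1$, this is the law of $(\theta,X)$. For other admissible $\gamma$, the matrix is positive semidefinite because $\beta_j^2\gamma^\top D_j^{-1}\gamma\le\beta_j^2\|\gamma\|^2\le\beta_j$.

Let $J=\{i:\gamma_i=1\}$. The law of $(\theta,(Z_i)_{i\in J})$ is the same under $Q_\gamma$ and $Q_{\mathbf 1}$. The adversary draws $\gamma$ and keeps $Z_i=X_i$ for $i\in J$. It draws the other columns from their conditional law under $Q_\gamma$ given $(\theta,(Z_i)_{i\in J})$, and outputs the pairs $(\eta_iZ_i,\eta_i)$.

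At most $m$ pairs are changed, and $(\theta,Z)$ has law $Q_\gamma$ given $\gamma$. In particular, $Z$ has the same law as $X$ and is independent of $\gamma$. The training labels are independent of $(\theta,\gamma,Z,Y,\eta)$ and can be ignored.

*The test point.* Let $M\in\mathbb R^{p\times n}$ have rows $\beta_j\lambda_j^{-1/2}(D_j^{-1}Z^{(j)})^\top$. Gaussian conditioning gives
$$\Sigma^{-1/2}Y\mid(Z,\gamma,\eta)\ \sim\ \mathcal N\big(\eta M\gamma,\ I+\operatorname{diag}(v_j)\big),\qquad0\le v_j\le\beta_j .$$
The Kullback–Leibler divergence from this law to $\mathcal N(\eta M\gamma,I)$ is at most $\|\beta\|^2/4$. By Pinsker's inequality, we may use the latter law at a cost of $\|\beta\|$ in the risk.

The rows of $M$ are independent centered Gaussian vectors with covariances $\beta_j^2D_j^{-1}\preceq\beta_j^2I$. By Lemma D.1(i), $\|M\|\le\varsigma$ with probability at least $1-e^{-n/2}$. Condition on such a $Z$, which does not affect the law of $(\eta,\gamma)$. A draw from $\mathcal N(\eta M\gamma,I)$ can then be written as
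$$M(\eta\gamma+\xi/\varsigma)+\xi',\qquad \xi'\sim\mathcal N(0,I-MM^\top/\varsigma^2)\ \text{independent}.$$
This is a randomized function of $\eta\gamma+\xi/\varsigma$, so every classifier has conditional error at least $r_\gamma$.

Finally, the risk averaged over the prior is at most the worst risk over $\|\theta\|\ge\Delta$ plus $\mathbb P(\|\theta\|<\Delta)$. ∎

**Proposition A.1.** *Let $\delta\in(0,1/2)$. There are $c,C>0$, depending only on $\delta$, such that if $C\le m\le n/2$, $g\in[0,1]$,*
$$bn\Big(g^2+(1-g)^2\frac{n-m}m\Big)\le1-\delta\qquad\text{and}\qquad\varsigma\le\frac{cm}{n\sqrt L},\tag{3}$$
*then*
$$\mathcal R^*_m(\Delta)\ge\Phi(-g\varsigma\sqrt n)-\delta-\mathbb P(\|\theta\|<\Delta).$$

*Proof.* Let $\delta'$ be a small absolute multiple of $\delta$. Put $\epsilon=(1-\delta')m/n$ and $\ell=\lceil L+\log(8/\delta'^2)\rceil$. Let $U_1,\dots,U_n$ be independent copies of the variable in Lemma D.2 with parameters $(\delta',\epsilon,\ell)$. Set $\gamma_i=g+(1-g)U_i$.

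The number of coordinates of $\gamma$ different from $1$ is binomial with mean at most $(1-\delta')m$. Since $\mathbb EU_i=0$, the first condition in (3) gives
$$\mathbb E\,b\|\gamma\|^2\le1-\delta/2,\qquad\operatorname{Var}(b\|\gamma\|^2)\le8b^2n\big(g^4+(1-g)^4A\epsilon^{-3}\big)\le C/m .$$
By Chebyshev's inequality, $\gamma$ is admissible with probability at least $1-\delta'$ when $m$ is large.

Put $\sigma=1/\varsigma$. The second condition in (3) ensures that $\sigma\ge eA\sqrt\ell/\epsilon$. Jointly with $\eta$, the vector $\eta\gamma+\sigma\xi$ has the law of $\eta(g\mathbf 1+(1-g)U+\sigma\xi)$.

Multiply each $U_i$ by an independent Rademacher sign. By Lemma D.2 and Pinsker's inequality, this changes the law by at most $(8n\epsilon^2e^{-\ell})^{1/2}\le\delta'$ in total variation. After the change, the observation has the law of $\eta g\mathbf 1+\sigma\xi$ plus independent noise. Hence
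$$r_\gamma\ge\Phi(-g\sqrt n/\sigma)-\delta'.$$
Now apply Lemma A.1, noting that $\|\beta\|\le\varsigma\le c$. ∎

### A.2. Proof of Theorem 2.1(i)

Write $\Psi=\Psi_1+\Psi_2+\Psi_3$ in the order of its definition. We distinguish cases according to the largest of $\Psi_1$, $2\Psi_2$ and $\Psi_3$. Below, $c_1>0$ is small in terms of $\alpha$.

*Case 1: $\Psi_1$ is largest.* The Bayes error for a known $\theta$ along the top eigenvector gives
$$\mathcal R_m^*(\Delta)\ge\Phi(-\Delta/\sqrt{\lambda_1}),\tag{4}$$
which suffices.

*Case 2: $2\Psi_2$ is largest.* Take $\beta_j=c_1\lambda_j/(\sqrt n\|\Sigma\|_F)$ and $b=\beta_1\le2c_1/n$. Then $\Lambda=c_1\Psi_2$ and $\varsigma\sqrt n\le5c_1$. By (2), $\mathbb P(\|\theta\|^2<\Lambda/2)\le32/n$. Apply Lemma A.1 with $\gamma=\mathbf 1$, for which $r_\gamma=\Phi(-\varsigma\sqrt n)$.

*Case 3: $\Psi_3$ is largest.* We have $K_d(\Sigma)\le\sqrt{2d}\,\|\Sigma\|_F$ and $d\le n^2$. Thus $\Psi_3\le\sqrt2\,(m/\sqrt n)\Psi_2$, which forces $m\ge\sqrt n$.

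Let $r=\sum_{j>d}\lambda_j^2$ and set $u_j=1$ for $j\le d$. For $j>d$, set $u_j=\lambda_j\sqrt{d/r}$ if $0<d\lambda_{d+1}^2\le r$, and $u_j=0$ otherwise. In the latter case, $\sqrt{dr}\le d\lambda_{d+1}\le\sum_{j\le d}\lambda_j$. So in both cases
$$0\le u_j\le1,\qquad\|u\|^2\le2d,\qquad\sum_ju_j\lambda_j\ge K_d(\Sigma)/2 .$$
Take $b=c_1m/n^2$ and $\beta=bu$. Then $\Lambda\ge c_1\Psi_3/2$. Since $n\le d\le2n^2/L$, we also have $\varsigma\le5c_1m/(n\sqrt L)$. Hence (3) holds with $g=0$ and $\delta=\alpha/2$. By (2), $\mathbb P(\|\theta\|^2<\Lambda/2)\le16/n$, and Proposition A.1 completes the proof. ∎

### A.3. Proof of Theorem 3.1

If $\Delta^2\le\delta^2\lambda_1$, use (4). Otherwise take
$$b=\Big(1-\frac\delta2\Big)\frac m{n(n-m)}\le\frac1n,\qquad\beta_j=b\,\mathbb 1\{j\le k\}.$$
Then $\Delta^2\le(1-\delta/2)\Lambda$, so (2) gives $\mathbb P(\|\theta\|<\Delta)\le8/(\delta^4n)\le\delta/2$.

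Moreover, $\varsigma\le2m(\sqrt k+2\sqrt n)/n^2$ and $L\le\log(e+n)$. Hence (3) holds with $g=0$ and $\delta/2$ in place of $\delta$. Apply Proposition A.1. ∎

## Appendix B. Proofs of the upper bounds and their consequences

### B.1. Proof of Theorem 2.1(ii)

Let $P$ project onto the top $\min(d,p)$ eigenvectors of $\Sigma$, and let $Q=I-P$. We construct estimates of $\eta\|P\theta\|^2$ and $\eta\|Q\theta\|^2$. With probability at least $1-\alpha$, both will have error at most
$$C\big(\|\theta\|\sqrt\Psi+\Psi\big).\tag{5}$$
The sign of their sum then equals $\eta$ once $\|\theta\|^2/\Psi$ is large enough. We use Lemma D.1(i) a bounded number of times, and each use fails with probability at most $e^{-n/2}$.

*The leading part.* This is the usual stability argument. Among all sets of $n-m$ indices, let $J_1$ minimize the norm of the empirical covariance of the vectors $PZ_i$. Let $w$ and $w_G$ be the means of these vectors over $J_1$ and $G$. Both covariance matrices have norm at most
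$$\frac{\|PW\|^2}{n-m}\le C\Big(\lambda_1+\frac1n\sum_{j\le d}\lambda_j\Big).$$
For $J'\subset J$, the squared distance between the means over $J'$ and $J$ is at most $|J\setminus J'|/|J'|$ times the norm of the covariance over $J$. Taking $J'=J_1\cap G$ gives $\|w-w_G\|^2\le C\Psi$. In addition,
$$|\langle w_G-P\theta,\theta\rangle|\le C\sqrt{\lambda_1}\,\|\theta\|,\qquad\|\Sigma^{1/2}(w_G-P\theta)\|\le C\big(\lambda_1+\|\Sigma\|_F/\sqrt n\big).$$
Given the training data and $\eta$, we have $\langle w,Y\rangle\sim\mathcal N(\eta\langle w,\theta\rangle,w^\top\Sigma w)$. So $\langle w,Y\rangle$ estimates $\eta\|P\theta\|^2$ within (5), with probability at least $1-\alpha/2$.

*The remaining part.* If $Q=0$, use the estimate $0$. Otherwise put
$$\mu=\eta\|Q\theta\|^2,\qquad v=\|\Sigma^{1/2}Q\theta\|,\qquad r=\sum_{j>d}\lambda_j^2.$$
Among all sets of $n-m$ indices, let $J_2$ minimize the norm of the matrix $N=(\Sigma^{1/2}QZ_i)_{i\in J_2}$. Call the minimum $\sigma$, which is almost surely positive. With probability $1-Ce^{-cn}$,
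$$v\sqrt{n/8}\le\sigma\le\sqrt r+2\sqrt n\,\lambda_{d+1}+\sqrt{n\lambda_{d+1}}\,\|\theta\|.\tag{6}$$
The upper bound follows by comparison with $G$. For the lower bound, assume $v>0$ and let $u_0=\Sigma^{1/2}Q\theta/v$. By Hoeffding's inequality, $\langle u_0,\Sigma^{1/2}QX_i\rangle\ge v$ for at least $3n/8$ indices. At least $n/8$ of them lie in $J_2\cap G$.

The classifier draws $\xi\sim\mathcal N(0,\sigma^2I-N^\top N)$ and forms the scores $t_i=\langle QZ_i,Y\rangle+\xi_i$ for $i\in J_2$. Given the training data and $\eta$, the scores are independent with laws $\mathcal N(\eta\langle QZ_i,\theta\rangle,\sigma^2)$. For $i\in G$, the mean is $\mu+\eta\langle W_i,Q\theta\rangle$.

Let $\omega=\sqrt{L/2}$. For $u\in[0,1]$ and $z\in\mathbb R$, define
$$F(u)=\frac{e^{\omega^2u^2/2}}{n-m}\sum_{i\in J_2}e^{\mathrm i\omega ut_i/\sigma},\qquad F_z(u)=e^{\mathrm i\omega uz/\sigma}.$$
Let $\hat\mu$ minimize $\|F-F_z\|_{L^2[0,1]}$ over $z$, with $\hat\mu=0$ if there is no minimizer.

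The conditional mean of $F$ is the average over $i\in J_2$ of $F_{\eta\langle QZ_i,\theta\rangle}$. The conditional variance of $F(u)$ is at most $e^{\omega^2}/(n-m)$. Also, $\|W^\top Q\theta\|\le3\sqrt n\,v$. By Markov's inequality, with probability at least $1-\alpha/2$ we have both (6) and
$$D:=\|F-F_\mu\|_{L^2}\le\frac{2m}{n-m}+\frac{4\omega v}\sigma+\frac{Ce^{L/4}}{\sqrt n}.$$
The first term is at most $2/7$. The other two tend to zero with $n$, by (6) and $L\le\log(e+n)$. Hence $D<1/2$ for large $n$.

With $y=\omega(z-\mu)/\sigma$, we have
$$\|F_z-F_\mu\|_{L^2}^2=2\Big(1-\frac{\sin y}y\Big)\ge\min\{y^2/4,\,1\}.$$
Every $z$ with $|y|\ge2$ therefore fits $F$ worse than $\mu$ does, so a minimizer exists. It satisfies $\|F_{\hat\mu}-F_\mu\|_{L^2}\le2D<1$, and thus $|\hat\mu-\mu|\le4\sigma D/\omega$. Since $e^{L/4}\le C(1+m/\sqrt{nL})$, this gives
$$|\hat\mu-\mu|\le C\Big(v+\frac\sigma{\sqrt n}+\frac{m\sqrt d}{n^2}\,\sigma\Big).$$
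By (6), the first two terms are bounded by (5). For the last one, recall that $\Psi_3=mK_d(\Sigma)/n^2$, $n\le d$ and $d\lambda_{d+1}\le K_d(\Sigma)$. Therefore
$$\frac m{n^2}\sqrt{dr}\le\Psi_3,\qquad\frac m{n^2}\sqrt{dn}\,\lambda_{d+1}\le\Psi_3,\qquad\frac{m^2}{n^4}\,dn\lambda_{d+1}\le\Psi_3 .$$
Together with (6), these inequalities bound the last term by (5). ∎

### B.2. Proof of Theorem 3.2

From now on, put
$$s_0=\|\theta\|^2,\qquad V=\sqrt{\lambda_1s_0}+\frac{\|\Sigma\|_F}{\sqrt n}+\lambda_1+\frac{s_0}n,\qquad\rho=C_0nV,$$
where $C_0\ge1$ is a large absolute constant. By Lemma D.1(i) and (ii), the following event $\mathcal A$ has probability at least $1-4e^{-n/2}$:
$$\|X^\top X-TI-s_0\mathbf 1\mathbf 1^\top\|\le\rho,\qquad\|W^\top\theta\|\le3\sqrt{n\lambda_1s_0},\qquad\|\Sigma^{1/2}W\|\le2\sqrt n\,V.$$

Bound (1) is trivial unless $S$ and $n$ are large. For $S\ge1$ we have $V/s_0\le3/\sqrt S+1/n$. When proving (1), we may thus assume that $V/s_0$ is below any given constant.

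The conditional risk of a direction $w$ is $\Phi(-\langle w,\theta\rangle/\|\Sigma^{1/2}w\|)$. So it suffices to show, with probability $1-Ce^{-cn}$, that
$$\langle w,\theta\rangle\ge cs_0-CV\qquad\text{and}\qquad\|\Sigma^{1/2}w\|\le CV.\tag{7}$$

Work on $\mathcal A$ and let $\tau=\zeta n\hat s$. Since $V/s_0$ is small, Lemma C.2 gives $s_0/2\le\hat s\le2s_0$ and $\|E(\hat s)_G\|\le\zeta\tau$.

Let $x$ be the output of Step 2, and let $N_G$ and $N_B$ be its total weights on $G$ and $B$. By Lemma C.1, the weight removed from $G$ is at most
$$(1-\zeta)^{-2}(m-N_B)\le m-N_B+\zeta n.$$
With $k=n-2m\ge0.4n$, it follows that
$$N_G\ge(1-3\zeta)(k+N_B),\qquad N_G+N_B\ge(1-3\zeta)(k+2N_B).$$

The function $y\mapsto y/((k+y)(k+2y))$ increases on $[0,k/\sqrt2]$. The assumption $m\le(1-1/\sqrt2)n$ says exactly that $m\le k/\sqrt2$. Since $N_B\le m$, we get
$$\frac{N_B}{N_G(N_G+N_B)}\le(1-3\zeta)^{-2}\frac m{n(n-m)}.$$
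Let $w$ and $w_G$ be as in Lemma C.3. That lemma gives
$$\|w-w_G\|^2\le\Big(\frac{1+C\zeta}{1+\delta}+C\zeta\Big)s_0\le\Big(1-\frac\delta4\Big)s_0,$$
where $C$ is absolute and $c_0$ is small enough.

Hence $|\langle w-w_G,\theta\rangle|\le(1-\delta/8)s_0$ and $\|\Sigma^{1/2}(w-w_G)\|\le V$. The bounds on $w_G$ in Lemma C.3 now give (7). ∎

### B.3. Proof of Corollary 3.1

The number $m_0=\varepsilon^*n$ solves $\Delta^2=m_0T/(n(n-m_0))$, and $m_0\le(1-1/\sqrt2)n$. Since $\Delta^2\ge\|\Sigma\|_F/\sqrt n\ge T/\sqrt{np}$ eventually, we have $m_0\to\infty$.

The quantity $S$ tends to infinity uniformly over $\|\theta\|\ge\Delta$. So Theorem 3.2 gives the first limit.

For the second, apply Theorem 3.1 at $m=\lceil(1+\delta)m_0\rceil$, with $k=p$ and an arbitrarily small tolerance. The minimax risk is nondecreasing in $m$ and never exceeds $1/2$. ∎

### B.4. Proof of Theorem 4.1

Work on $\mathcal A$ and write $E=E(\hat s)$. By Lemma C.2, $\|E_{\hat R}\|\le C\rho$. Apply Lemma C.3 with $x$ equal to the indicator of $\hat R$. Then $w$ is the mean over $\hat R$, and $N_G\ge n-16m/5$.

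*Case (b).* We get
$$\|w-w_G\|^2\le\frac{mT}{(n-4m)^2}+C\frac mnV.\tag{8}$$
The right side is at most $(1-\delta/4)s_0$, so (7) follows as before.

*Case (a).* Condition on $B$ and the outliers. Their span has dimension at most $m$ and is independent of $(W_i)_{i\in G}$. On this span, equipped with the norm $\|\Sigma^{1/2}v\|$, the map $v\mapsto(\langle W_i,v\rangle)_{i\in G}$ is represented by a standard Gaussian matrix.

There are at most $e^{0.22n}$ sets $J\subset G$ with $|G\setminus J|\le11m/5$. Each has $|J|-1\ge0.9n$ when $n\ge50$. Centering the rows indexed by $J$ gives, in an orthonormal basis of $\mathbf 1^\perp$, a standard Gaussian matrix with $|J|-1$ rows.

Apply Lemma D.1(iii) with $t=0.7\sqrt n$, a union bound, and Lemma D.1(i). With probability $1-Ce^{-cn}$, for all these $J$ and all $v$ in the span,
$$\min_{z\in\mathbb R}\sum_{i\in J}(\langle W_i,v\rangle-z)^2\ge cn\|\Sigma^{1/2}v\|^2,\qquad\sum_{i\in J}\langle W_i,v\rangle^2\le Cn\|\Sigma^{1/2}v\|^2.\tag{9}$$

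Take $J=\hat R\cap G$ and $v=\sum_{i\in\hat R\cap B}Z_i$. For $i\in J$,
$$\langle\theta,v\rangle+\langle W_i,v\rangle-\hat sN_B=\sum_{j\in\hat R\cap B}E_{ij}.$$
As a vector indexed by $J$, the right side has norm at most $C\rho\sqrt m$. The first inequality in (9) gives $\|\Sigma^{1/2}v\|\le C\rho$. The second then gives $\langle\theta,v\rangle\ge\hat sN_B-C\rho\ge-C\rho$. Since $w=(N_Gw_G+v)/|\hat R|$, we obtain (7).

*Interpolation.* Suppose that $ns_0\le T$, so that $\rho/T$ is small. By Lemma C.2,
$$H_{\hat R}=(h-\hat s)I+\hat s\mathbf 1\mathbf 1^\top+E_{\hat R}\succeq(T/2)I .$$
Thus the interpolator exists. It is a positive multiple of the point $w_0$ of least norm in the affine hull of $\{Z_i:i\in\hat R\}$.

Write $w-w_0=Zy$, where $y$ is supported on $\hat R$ and $\mathbf 1^\top y=0$. Since $w_0\perp Zy$,
$$\|Zy\|^2=\langle w,Zy\rangle=\frac{\mathbf 1^\top E_{\hat R}\,y}{|\hat R|}\le\frac{C\rho\|y\|}{\sqrt n}\le\frac{C\rho\|Zy\|}{\sqrt{nT}}.$$
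Hence $\|w-w_0\|\le CV\sqrt{n/T}\le CV/\|\theta\|$. As $\lambda_1\le s_0$, the vector $w_0$ also satisfies (7). ∎

### B.5. Proof of Theorem 5.1

The assumptions give $\Delta\to\infty$, $\Delta^2=o(p/n)$ and $m=o(n)$.

*Upper bound.* For $a\ge1$, guess at random. Let $a<1$, work on $\mathcal A$, and take $w$ and $w_G$ as in Section B.4. Uniformly over $\|\theta\|\ge\Delta$, we have $V\le Cs_0$. Inequality (8) uses only Lemmas C.2 and C.3, so it applies here and gives $\|w-w_G\|^2\le(a+o(1))s_0$. Moreover,
$$\langle w_G,\theta\rangle\ge s_0-C\sqrt{s_0},\qquad\|w_G\|^2\le s_0+\frac{p+\rho}{N_G}\le(1+o(1))\frac pn+Cs_0 .$$
Therefore
$$\frac{\langle w,\theta\rangle}{\|w\|}\ge\frac{(1-\sqrt a-o(1))\,s_0}{(1+o(1))\sqrt{p/n}+C\sqrt{s_0}}.$$
The right side increases with $s_0$. At $s_0=\Delta^2$, it tends to $(1-\sqrt a)\sqrt{S_\infty}$.

*Lower bound.* Fix a small $\delta>0$ and take $\beta_j=b=(1+\delta)\Delta^2/p$ for all $j$. Then
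$$\mathbb P(\|\theta\|<\Delta)\to0,\qquad bn\to0,\qquad\varsigma\sqrt n\to(1+\delta)\sqrt{S_\infty}.$$
If $a=0$, apply Lemma A.1 with $\gamma=\mathbf 1$.

If $a>0$, then $m^2/n\asymp n^2/p\to\infty$, so the second condition in (3) holds eventually. Since $bn(n-m)/m\to(1+\delta)/a$, the first one holds eventually for the $g\in[0,1]$ with $(1-g)^2=\min\{1,(1-3\delta)a\}$. Apply Proposition A.1.

In both cases, letting $\delta\to0$ gives the claim. ∎

## Appendix C. Auxiliary results (Algebra)

**Lemma C.1.** *Let $E$ be symmetric with $\|E_G\|\le\zeta\tau$, where $\zeta<1$ and $\tau>0$. Let $x$ be the first point on its pruning path whose support satisfies $\|E_R\|\le\tau$. Then*
$$\sum_{i\in G}(1-x_i)\le(1-\zeta)^{-2}\sum_{i\in B}(1-x_i).$$

*Proof.* At each earlier step, the eigenvalue has modulus $\lambda=\|E_R\|>\tau$. Split $f=f_G+f_B$ according to $G$ and $B$. Restricting the eigenvalue equation to $R\cap G$ gives
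$$\lambda\|f_G\|\le\zeta\lambda\|f_G\|+\lambda\|f_B\|.$$
The weights removed from $G$ and $B$ at this step are $a\|f_G\|^2$ and $a\|f_B\|^2$. Sum over the steps. ∎

The next two lemmas use the notation of Section B.2. They hold on $\mathcal A$, for $n\ge32$ and $m\le(1-1/\sqrt2)n$, with absolute constants.

**Lemma C.2.** *We have $|h-T-s_0|\le\rho$ and*
$$\max\big\{\|E(\hat s)_{\hat R}\|,\ n|\hat s-s_0|,\ \|E(\hat s)_G\|\big\}\le C\rho .$$

*Proof.* The clean diagonal entries of $H$ form a majority and lie within $\rho$ of $T+s_0$. This proves the first claim. Consequently, for every $J\subset G$ and every $s$,
$$\big\|E(s)_J-(s_0-s)(\mathbf 1\mathbf 1^\top-I)\big\|\le2\rho.\tag{10}$$

We show that some grid point $s$ has $n|s-s_0|\le10\rho$. If $ns_0\le10\rho$, take $s=0$. Otherwise, let $J=\{i\in G:H_{ii}\le h\}$, so that $|J|\ge n/5$. The mean of the $Z_i$ over $J$ has squared norm at most $h$ and at least $s_0-\rho/|J|\ge s_0/2$. Also, $\lambda_1\le\rho/n\le s_0$, so $h\le T+s_0+\rho\le2(n+p)s_0$. Thus $s_0$ lies in the range of the positive grid points, and one of them has $n|s-s_0|\le s_0\le\rho$.

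For this $s$, (10) gives $\|E(s)_G\|\le12\rho$. Apply Lemma C.1 with $\zeta=1/12$ and $\tau=144\rho$. The path reaches norm at most $144\rho$ at cost at most $(1+(12/11)^2)m\le11m/5$. Hence $\|E(\hat s)_{\hat R}\|\le144\rho$.

Finally, $|\hat R\cap G|\ge n-16m/5\ge n/16$. Applying (10) to $\hat R\cap G$ gives $n|\hat s-s_0|\le C\rho$. Applying it to $G$ gives the last bound. ∎

**Lemma C.3.** *Let $x\in[0,1]^n$ have support $R$ with $\|E(\hat s)_R\|\le\tau$. Let $N_G\ge n/16$ and $N_B$ be its total weights on $G$ and $B$. Put*
$$w=\frac{Zx}{N_G+N_B},\qquad w_G=\frac1{N_G}\sum_{i\in G}x_iZ_i.$$
*Then*
$$\langle w_G,\theta\rangle\ge s_0-C\sqrt{\lambda_1s_0},\qquad\|\Sigma^{1/2}w_G\|\le CV,\qquad\|w-w_G\|^2\le\frac{(T+\tau+2\rho)N_B}{N_G(N_G+N_B)} .$$

*Proof.* We have $w_G=\theta+Wz$ with $\|z\|\le N_G^{-1/2}\le4/\sqrt n$. The first two bounds follow from the definition of $\mathcal A$.

Next, $w-w_G=Zy$, where
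$$y_i=x_i\Big(\frac1{N_G+N_B}-\frac{\mathbb 1\{i\in G\}}{N_G}\Big).$$
This vector is supported on $R$ and has sum zero. Since $x_i^2\le x_i$, it satisfies $\|y\|^2\le N_B/(N_G(N_G+N_B))$. Finally,
$$y^\top Hy=(h-\hat s)\|y\|^2+y^\top E(\hat s)y,$$
and $h-\hat s\le T+s_0+\rho\le T+2\rho$. ∎

## Appendix D. Auxiliary results (Probability)

**Lemma D.1.** *Let $\Gamma$ denote a matrix with independent standard normal entries.*

*(i) If $\Gamma$ has $n$ columns and $A$ is a fixed matrix, then $\|A\Gamma\|\le\|A\|_F+2\sqrt n\|A\|$ with probability at least $1-e^{-n/2}$. The same bound, with $A=\operatorname{diag}(\beta)$, holds for a matrix whose rows are independent centered Gaussian vectors with covariances at most $\beta_j^2I_n$.*

*(ii) With probability at least $1-2e^{-n}$, we have $\|W^\top W-TI\|\le C(\sqrt n\|\Sigma\|_F+n\lambda_1)$.*

*(iii) If $\Gamma$ is $N\times k$ with $N\ge k$, its least singular value is at least $\sqrt N-\sqrt k-t$ with probability at least $1-e^{-t^2/2}$.*

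*Proof.* These facts are standard [8, 20]. For (i), combine Chevet's inequality $\mathbb E\|A\Gamma\|\le\|A\|_F+\sqrt n\|A\|$ with Gaussian concentration. Smaller row covariances do not increase the Lipschitz constant, and by Jensen's inequality they do not increase the mean. For (ii), apply Bernstein's inequality to $\|Wz\|^2-T$ on a $1/4$-net of the unit sphere in $\mathbb R^n$. Part (iii) is Theorem II.13 of [8]. ∎

**Lemma D.2.** *For each $\delta\in(0,1)$ there is $A\ge1$ with the following property. For every $\epsilon\in(0,1/2]$ and every integer $\ell\ge1$, there is a random variable $U$ such that*
$$\mathbb P(U\ne1)\le\epsilon,\qquad\mathbb EU^2\le(1+\delta)\frac{1-\epsilon}\epsilon,\qquad\mathbb EU^4\le\frac A{\epsilon^3},\qquad|U|\le\frac{A\ell}\epsilon,$$
*and $\mathbb EU^k=0$ for all odd $k\le\ell$.*

*Moreover, let $t\in[0,1]$ and $\sigma\ge eA\sqrt\ell/\epsilon$. Let $f$ be the density of $tU+\sigma\xi$, where $\xi$ is an independent standard normal variable, and let $\bar f(x)=(f(x)+f(-x))/2$. Then*
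$$\mathrm{KL}(f\,\|\,\bar f)\le16\epsilon^2e^{-\ell}.$$

*Proof.* *A two-point law.* Let $q\ge2$ be large in terms of $\delta$. Put $\epsilon'=(1-1/q)\epsilon$, $a=(1-\epsilon')/\epsilon'$ and $s=q/\epsilon$, so that $1\le a\le2/\epsilon\le s$. Let $\nu_0$ put mass $1-\epsilon'$ at $1$ and mass $\epsilon'$ at $-a$. It has mean zero and second moment $a$. Its third and fourth absolute moments are at most $a^2$ and $a^3$.

*A smooth correction.* Fix a real even Schwartz function $\psi$ whose Fourier transform equals $1$ on $[-1,1]$. Put $\psi_s(x)=\psi(x/s)/s$ and
$$\chi(x)=\int\big(\psi_s(x-y)-\psi_s(x+y)\big)\,\nu_0(dy).$$
The function $\chi$ is odd. In the Taylor expansion in $y$, the even terms cancel and the linear term integrates to zero. Hence $|\chi(x)|\le Ca^2s^{-4}(1+|x|/s)^{-6}$, and
$$\int|x|^j|\chi(x)|\,dx\le Cq^{j-3}\epsilon^{1-j},\qquad j=0,2,4.$$
Let $U_0$ have law proportional to $\nu_0+\chi_-(x)\,dx$, where $\chi_-=\max(-\chi,0)$. Then
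$$\mathbb P(U_0\ne1)\le\epsilon'+\frac{C\epsilon}{q^3}\le\epsilon,\qquad\mathbb EU_0^2\le\Big(1+\frac Cq\Big)\frac{1-\epsilon}\epsilon,\qquad\mathbb EU_0^4\le\frac{Cq}{\epsilon^3}.$$

Write $\check\nu_0$ for the reflection of $\nu_0$. Since $\chi_-(x)-\chi_-(-x)=-\chi(x)$, the difference between the laws of $U_0$ and $-U_0$ is proportional to
$$(\nu_0-\check\nu_0)-(\nu_0-\check\nu_0)*\psi_s.$$
Its Fourier transform vanishes on $[-1/s,1/s]$. Thus $\mathbb E\sin(uU_0)=0$ for $|u|\le1/s$.

*Bounded support.* Put $u=1/(\ell s)$ and $U=\sin(uU_0)/\sin u$. Then $U=1$ whenever $U_0=1$. Also, $|U|\le(1+1/q)|U_0|$ and $|U|\le2q\ell/\epsilon$. For odd $k\le\ell$, the function $\sin^k(ux)$ is a linear combination of the functions $\sin(jux)$ with $1\le j\le\ell$. Hence $\mathbb EU^k=0$. This proves the first assertion.

*The divergence.* Let $\varphi_\sigma$ be the density of $\mathcal N(0,\sigma^2)$. Since $\mathbb P(U=1)\ge1/2$ and $\sigma\ge1$, we have $\bar f\ge\varphi_\sigma/4$. With $R=A\ell/\epsilon$, we also have $|\mathbb EU^k|\le1+\epsilon R^k\le2\epsilon R^k$. The Hermite expansion of $f/\varphi_\sigma$ gives
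$$\mathrm{KL}(f\,\|\,\bar f)\le4\int\frac{(f-\bar f)^2}{\varphi_\sigma}=4\sum_{k\text{ odd}}\frac{(t^k\,\mathbb EU^k)^2}{\sigma^{2k}k!}\le16\epsilon^2\sum_{k>\ell}\Big(\frac{eR^2}{\sigma^2k}\Big)^k\le16\epsilon^2e^{-\ell}.$$
The last step uses $\sigma^2\ge e^2R^2/\ell$. ∎
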